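# A short proof of the Graphlet Screening theorem, with a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Jin, Zhang and Zhang [1] bounds the Hamming error of Graphlet Screening for rare and weak signals. We give a short, self-contained proof of a corrected form. Each small set of variables is assigned a cost, every selection error forces a nearby set to have large cost, and a Chernoff bound finishes the argument.

A correction is unavoidable: we show that the theorem as printed is false, because its hypotheses allow a retained component to be nearly singular. Our theorem uses only the printed hypotheses and makes the dependence on conditioning explicit. It gives the printed rate for the original procedure down to a sharp eigenvalue threshold. If the fitted coefficients are capped, it gives that rate on the whole printed class.

## 1. Setting

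We use the setting of [1], with the response and coefficients measured in units of $\sigma\sqrt{2\log p}$. Fix $\vartheta,\gamma,\kappa\in(0,1)$ with $\kappa>1-\vartheta$, constants $r,c_0,A,q_0>0$ and $a>1$, and integers
$$m_0\ge1,\qquad g\ge\max\{m_0,\ (\vartheta+r)^2/(2\vartheta r)\}.$$

**Model.** Put $n=p^\kappa$ and $\delta=1/\log p$. We observe $X$ and
$$Y=X\beta+z,\qquad z\sim N(0,\tfrac{\delta}{2}\mathrm{Id}_n).$$
The rows of $X=[x_1,\dots,x_p]$ are i.i.d. $N(0,\Omega/n)$, where $\Omega$ is a correlation matrix. The coefficients are $\beta_i=b_i\mu_i$, with $b_i$ i.i.d. Bernoulli$(p^{-\vartheta})$ and deterministic $\mu_i$ satisfying $\sqrt r\le|\mu_i|\le a\sqrt r$. The variables $X,b,z$ are independent. Elements of $S=\operatorname{supp}\beta$ are called *signals*.

Write $G=X'X$ and $\|h\|_\Omega^2=h'\Omega h$. Let $P_I$ be the projection onto the span of the columns $X_I$. Let $\lambda_k^*$ be the least eigenvalue among all $k\times k$ principal submatrices of $\Omega$. Subvectors are padded with zeros when necessary, and $|\cdot|$ acts entrywise on vectors and matrices. A vector is *admissible* if all its nonzero entries have magnitude at least $\sqrt r$.

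**Procedure.** The graph $\mathcal G$ joins $i\ne k$ when $|G_{ik}|\ge\delta$.

* *Screening.* Start with $U=\emptyset$. Visit the connected sets $I$ with $|I|\le m_0$ in order of size, breaking ties lexicographically. Put $F=I\cap U$ and $D=I\setminus U$. If $D\neq\emptyset$ and $\|(P_I-P_F)Y\|^2>q(D,F)$, the test *succeeds* and $D$ is added to $U$.
* *Cleaning.* Put $\hat\beta=0$ outside $U$. On each component $I$ of $U$ in $\mathcal G$, let $\hat\beta_I$ be any minimizer of
$$\|P_I(Y-X_I\xi)\|^2+\vartheta\|\xi\|_0$$
over admissible $\xi$ with $\|\xi\|_\infty\le M\sqrt r$.

The procedure of [1] is the case $M=\infty$. The risk is
$$H=\mathbb E\,\#\{j:\operatorname{sgn}\hat\beta_j\ne\operatorname{sgn}\beta_j\}.$$

**Rate.** Define
$$\psi(s_0,s_1,d)=\vartheta\max(s_0,s_1)+\frac14\Big(d-\frac{\vartheta|s_0-s_1|}{d}\Big)_+^2,$$
where the last term is $0$ when $d=0$. This function is nondecreasing in $d$.

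Let $d(V_0,V_1)$ be the minimum of $\|\theta^0-\theta^1\|_\Omega$ over admissible $\theta^0,\theta^1$ with supports $V_0,V_1$, different sign vectors, and entries bounded in magnitude by $a\sqrt r$. Put
$$\rho_j^*=\min_{V_0\cup V_1\ni j}\psi\big(|V_0|,|V_1|,d(V_0,V_1)\big),\qquad R_p=p^{1-(m_0+1)\vartheta}+\sum_{j=1}^p p^{-\rho_j^*}.$$

**Hypotheses.**

**(H1)** $\lambda_g^*\ge c_0$, and $\sum_k|\Omega_{ik}|^\gamma\le A$ for every $i$.

**(H2)** $a>a_g^*(\Omega)$. Here $a_g^*$ is the least number such that, whenever $1\le|V_0\cup V_1|\le g$, the problem defining $d(V_0,V_1)$ with its upper bound removed has a minimizer with entries bounded by $a_g^*\sqrt r$. Thus removing the upper bound does not change these distances.

**(H3)** For disjoint $D\neq\emptyset$ and $F$ with $|D\cup F|\le m_0$, put $m=|D|$ and
$$W=\min\{\|h\|_\Omega^2:\ \operatorname{supp}h\subset D\cup F,\ |h_i|\ge\sqrt r\text{ for }i\in D\}.$$
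The threshold $q=q(D,F)$ satisfies $q\ge q_0$ and
$$\vartheta m+(\sqrt W-\sqrt q)_+^2\ \ge\ \psi\big(\lceil m/2\rceil,\lfloor m/2\rfloor,\sqrt W\big).$$

Condition (H3) includes every choice allowed by the three-case rule of [1, §2.6], where $W$ is written $\omega r$. To see this, put $s=\psi(\lceil m/2\rceil,\lfloor m/2\rfloor,\sqrt W)-\vartheta m$. For even $m$, we have $s=W/4-m\vartheta/2$. For odd $m$, we have $s>0$ exactly when $W/\vartheta>m+\sqrt{m^2-1}$, and then $s=(\vartheta+W)^2/(4W)-(m+1)\vartheta/2$. When $s>0$, both rules require $\sqrt q\le\sqrt W-\sqrt s$. Otherwise (H3) imposes no upper bound.

## 2. Previous work and new results

The main theorem of [1], Theorem 8, asserts that under these hypotheses and with $M=\infty$,
$$\sup_\mu H\le L_pR_p+o(1),\qquad L_p=p^{o(1)}.\tag{$*$}$$
The companion minimax lower bound is a separate result [1, Theorem 6] and is not treated here.

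The proof in [1] follows the scheme of Ji and Jin [2]. It establishes a sure screening property and a separability property, and then analyses the cleaning step. It uses eight lemmas, three of which defer wholly or partly to [2]. Ke, Jin and Fan [3] extend the approach to sparsifiable Gram matrices, Jin and Ke [4] survey it, and Ke and Wang [5] compute Hamming rates of other procedures for $2\times2$ block designs. I know of no shorter proof.

The argument in [1, §3.1] has a gap, which I have not seen noted. It discards a small bias inside a quadratic form in $\Omega_{II}^{-1}$, where $I$ is a retained component. This requires $\Omega_{II}$ to be well conditioned, which (H1) does not ensure when $|I|>g$. The following theorem accounts for this.

**Theorem 1.** *There are an integer $\ell=\ell(m_0,r,a,A,c_0,q_0)$ and a constant $C$, depending only on the fixed parameters, with the following property. For all large $p$, under (H1)–(H3) and for every $M\in[a,\infty]$,*
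$$\sup_\mu H\le(\log p)^C\,e^{CK}R_p,\qquad K=\min\{M,\ (\lambda_\ell^*)^{-1/2}\}.$$

This gives $(*)$ in two forms.

* **The original procedure.** For $M=\infty$, $(*)$ holds whenever $\lambda_\ell^*\log^2p\to\infty$. This is weaker than the assumption tacitly used in [1], that principal submatrices of bounded size are well conditioned. In particular, Theorem 8 of [1] holds verbatim when $g\ge\ell$.
* **The whole printed class.** For $M=\log\log p$, $(*)$ holds with no additional hypothesis. For the original procedure, the same bound covers all errors outside components where some fitted coefficient exceeds $\sqrt r\log\log p$ in magnitude. Indeed, on every other component its output is also a capped minimizer.

If $\lambda_\ell^*$ is bounded below, or if the cap is used, $L_p$ is a power of $\log p$. The additive $o(1)$ is unnecessary.

**Proposition 2.** *Statement $(*)$ is false as printed. There are parameters and matrices satisfying all the hypotheses, with $\lambda_{\min}(\Omega)\ge1/\log^2p$, for which the original procedure has*
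$$\sup_\mu H\ge\tfrac12p^{1/5},\qquad\text{although}\qquad R_p\le2p^{-1/5}.$$

Thus the condition $\lambda_\ell^*\log^2p\to\infty$ cannot be relaxed to $\lambda_\ell^*\log^2p\ge1$.

**What is simpler.** The proof is organized around one quantity,
$$\operatorname{cost}(V)=\vartheta|S\cap V|+\|P_Vz\|^2.$$
The probability estimates do not involve the algorithm, whose analysis is entirely deterministic. Separability follows from one matrix identity. Cleaning is handled by the triangle inequality, as in minimum-distance decoding. No lemma of [1] or [2] is assumed.

The division into screening and cleaning errors comes from [1, 2]. Step 3 below, and the large-support and even-splitting observations in Lemma 3, streamline arguments of [1]. Localizing an inverse by a polynomial in the matrix is in the spirit of [6].

## 3. Two lemmas

Throughout, $p$ is large and $C$ denotes constants depending only on the fixed parameters.

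**Lemma 3.** *(a) Let $\theta^0,\theta^1$ be admissible, with different sign vectors and support sizes $s_0,s_1$. Let $k$ belong to either support, and put $d=\|\theta^0-\theta^1\|_\Omega$. If $d\le w_0+w_1$ with $w_0,w_1\ge0$, then*
$$\rho_k^*\le\psi(s_0,s_1,d)\le\max_{i=0,1}(\vartheta s_i+w_i^2).$$

*(b) In the notation of (H3), every $k\in D$ satisfies $\rho_k^*\le\vartheta|D\cup F|+(\sqrt W-\sqrt q)_+^2$.*

*Proof.* (a) If the union of the supports has at most $g$ elements, the first inequality follows from (H2) and monotonicity. Otherwise
$$\psi(s_0,s_1,d)\ge\frac{\vartheta g}2\ge\frac{(\vartheta+r)^2}{4r}\ge\psi(0,1,\sqrt r)\ge\rho_k^*.$$

For the second inequality we may assume $d>0$ and $s_0\ge s_1$. Put $w=\frac12(d-\vartheta(s_0-s_1)/d)$, so that $\psi=\vartheta s_0+w_+^2$. If $w\le w_0$, we are done. Otherwise $w>0$ and $0\le d-w\le w_1$, so
$$\psi=\vartheta s_1+(d-w)^2\le\vartheta s_1+w_1^2.$$

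(b) Let $h$ attain $W$. Define $(\theta_i^0,\theta_i^1)$ to be $(h_i,0)$ on $\lceil m/2\rceil$ elements of $D$ and $(0,-h_i)$ on the rest of $D$. On $F$, take $(h_i+t,t)$ with $t$ large. These vectors are admissible, have different signs, and differ by $h$. The first inequality of (a) gives
$$\rho_k^*\le\vartheta|F|+\psi(\lceil m/2\rceil,\lfloor m/2\rfloor,\sqrt W).$$
Now apply (H3). ∎

**Lemma 4.** *(a) For every deterministic set $V$ and every real $y$,*
$$\Pr(\operatorname{cost}(V)\ge y)\le(4\log p)^{|V|/2}e^y\,p^{-y}.$$

*(b) Let $\mathcal T$ be the event that all entries of $G-\Omega$ and of $(G-\Omega)\beta$ have magnitude at most $\delta^3$. Then $\Pr(\mathcal T^c)\le\exp(-p^c)$ for a constant $c>0$.*

*Proof.* (a) Put $t=\log p-1$. Then $\mathbb E e^{t\vartheta|S\cap V|}\le2^{|V|}$. Given $X$ and $b$, the variable $2\|P_Vz\|^2/\delta$ is chi-square with at most $|V|$ degrees of freedom. Hence
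$$\mathbb E\big[e^{t\|P_Vz\|^2}\mid X,b\big]\le(1-t\delta)^{-|V|/2}=(\log p)^{|V|/2}.$$
Apply Markov's inequality.

(b) For fixed $h$, we have $\|Xh\|^2\sim\|h\|_\Omega^2\chi_n^2/n$. We use the standard bound $\Pr(|\chi_n^2/n-1|>t)\le2e^{-nt^2/8}$ for $0<t<1$ [7, Ch. 2]. Taking $h=u\pm v$ and polarizing gives
$$\Pr(|u'(G-\Omega)v|>t)\le4e^{-nt^2/8}\qquad\text{if }\|u\|_\Omega,\|v\|_\Omega\le1.$$

By the binomial Chernoff bound, $|S|\le2p^{1-\vartheta}$ except with probability $\exp(-p^{1-\vartheta}/3)$. Condition on such a $\beta$. The absolute row sums of $\Omega$ are at most $A$, so $\|\beta\|_\Omega^2\le L^2:=2Aa^2rp^{1-\vartheta}$.

Take $t=\delta^3/L$. Let $u$ be a coordinate vector, and let $v$ be a coordinate vector or $\beta/L$. Since $nt^2$ is a constant multiple of $\delta^6p^{\kappa-1+\vartheta}$, a union bound over these $p(p+1)$ pairs finishes the proof. ∎

## 4. Proof of Theorem 1

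We may assume $K\le\log p$, since otherwise $e^{CK}R_p\ge p\ge H$ for $C\ge m_0+1$. Note also that $K\ge1$. Put $\nu=2/c_0$ and
$$C_0=2Aa\sqrt{rm_0}+\sqrt{2A(m_0+1)}+1,\qquad C_1=m_0\nu(1+2A\nu)^{m_0-1}C_0,$$
$$N=1+\lceil2AC_1^2/q_0\rceil,\qquad \ell=Nm_0.$$

On $\mathcal T$, we have $\|\,|G_{JJ}-\Omega_{JJ}|\,\|\le\ell\delta^3$ whenever $|J|\le\ell$. For such $J$, and $h$ supported on $J$, it follows that
$$\big|\|Xh\|-\|h\|_\Omega\big|\le\tfrac\delta2\|h\|,\qquad \|X_J\|^2\le\big\|\,|G_{JJ}|\,\big\|\le2A,\qquad \|G_{JJ}^{-1}\|\le\nu\ \text{ if }|J|\le m_0.\tag{1}$$

All distances below are measured in the deterministic graph joining $i\neq k$ when $|\Omega_{ik}|\ge\delta_1:=\delta^{1/(1-\gamma)}$. On $\mathcal T$, this graph contains $\mathcal G$. By (H1), its degrees are at most $A\delta_1^{-\gamma}$, and
$$\sum_{k:\,|\Omega_{ik}|<\delta_1}|\Omega_{ik}|\le A\delta_1^{1-\gamma}=A\delta.\tag{2}$$
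Let $B_j$ be the ball of radius $2\ell$ about $j$, so that $|B_j|\le(\log p)^C$. Put $\bar\rho_k=\min\{\rho_k^*,(m_0+1)\vartheta\}$.

**Claim.** *On $\mathcal T$, if $\operatorname{sgn}\hat\beta_j\ne\operatorname{sgn}\beta_j$, there are $V\subset B_j$ with $|V|\le\ell$ and $k\in V$ such that*
$$\operatorname{cost}(V)\ge\bar\rho_k-CK\delta.$$

The Claim implies the theorem. For each $k$ there are at most $(\log p)^C$ possible pairs $(j,V)$. Since $p^{\delta}=e$, Lemma 4 gives
$$H\le p\exp(-p^c)+(\log p)^Ce^{CK}\sum_kp^{-\bar\rho_k}.$$
Both $p\exp(-p^c)$ and $\sum_kp^{-\bar\rho_k}$ are at most $R_p$.

### Proof of the Claim

Write $B=B_j$, and let $B^\circ$ be the ball of radius $2\ell-1$ about $j$. We may assume that every $V\subset B$ with $|V|\le\ell$ has cost less than $(m_0+1)\vartheta$, since otherwise we are done. As $\ell\ge m_0+1$, this implies
$$|S\cap B|\le m_0,\qquad\|P_Vz\|^2\le m_0+1\quad\text{for all such }V.\tag{3}$$

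**Step 1: distant signals are negligible.** For a set $I$, write $f_I=X_{I^c}\beta_{I^c}$. If $i\in B^\circ$, then
$$x_i'f_B=\sum_{k\notin B}\Omega_{ik}\beta_k+((G-\Omega)\beta)_i-\sum_{k\in S\cap B}(G-\Omega)_{ik}\beta_k.$$
By (2), (3) and $\mathcal T$, we have $|x_i'f_B|\le C\delta$. Since $Y=X_{S\cap B}\beta_{S\cap B}+z+f_B$, (1) and (3) give
$$\|X_J'Y\|\le2Aa\sqrt{rm_0}+\sqrt{2A(m_0+1)}+C\delta\le C_0\qquad(J\subset B^\circ,\ |J|\le\ell).\tag{4}$$

Call $I$ *isolated* if no signal outside $I$ is adjacent to $I$ in $\mathcal G$. For $i$ in such a set, each of the at most $m_0$ signals in $B\setminus I$ contributes at most $a\sqrt r\,\delta$ to $|x_i'f_I|$. Therefore
$$\|X_I'f_I\|\le C\delta\qquad(I\subset B^\circ\text{ isolated},\ |I|\le\ell).\tag{5}$$

**Step 2: if $j\in U$, its component has fewer than $\ell$ vertices.** Otherwise the component has $\ell=Nm_0$ vertices within distance $\ell-1$ of $j$. At least $N$ successful tests were needed to add them. Choose $N$ of these tests, and let $J$ be the union of the tested sets. Then $J\subset B^\circ$ and $|J|\le\ell$.

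Let $I=D\cup F$ be one of the tested sets, and let $\lambda_i\ge1/\nu$ be the eigenvalues of $G_{II}$. Then
$$G_{II}^{-1}=\sum_{i=1}^{|I|}\frac1{\lambda_i}\prod_{l<i}\Big(\mathrm{Id}-\frac{G_{II}}{\lambda_l}\Big).$$
Indeed, after multiplication by $G_{II}$ the sum telescopes to $\mathrm{Id}-\prod_l(\mathrm{Id}-G_{II}/\lambda_l)=\mathrm{Id}$.

Consequently the least-squares vector $\theta=G_{II}^{-1}X_I'Y$ satisfies $|\theta|\le\bar\theta_I$ entrywise, where
$$\bar\theta=m_0\nu\,(\mathrm{Id}+\nu|G_{JJ}|)^{m_0-1}\,|X_J'Y|.$$
The vector $\bar\theta$ is the same for all $N$ tests, and $\|\bar\theta\|\le C_1$ by (1) and (4). Since the test succeeded,
$$q_0<\|(P_I-P_F)Y\|^2=\|(\mathrm{Id}-P_F)X_D\theta_D\|^2\le2A\|\bar\theta_D\|^2.$$
The sets $D$ of distinct successful tests are disjoint. Summing gives $Nq_0<2AC_1^2$, which contradicts the choice of $N$.

**Step 3: a missed signal is costly.** Suppose that some signal $k\notin U$ lies within distance $\ell$ of $j$. Let $I$ be its component in the subgraph of $\mathcal G$ induced by $S$. If $|I|>m_0$, there would be $m_0+1$ signals within distance $m_0$ of $k$, contradicting (3). Thus $|I|\le m_0$, $I\subset B^\circ$, and $I$ is isolated.

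The set $I$ was therefore tested, with a partition $I=D\cup F$ and $k\in D$, and the test failed. Write $(P_I-P_F)X_I\beta_I=Xh$, where $h$ is supported on $I$ and $h_D=\beta_D$. By (1), (H1) and $W\le m_0^2r$,
$$\|Xh\|\ge(1-C\delta)\|h\|_\Omega\ge\sqrt W-C\delta.$$
Also $\|P_If_I\|\le\sqrt\nu\,\|X_I'f_I\|\le C\delta$ by (1) and (5). Hence
$$\sqrt q\ge\|(P_I-P_F)Y\|\ge\sqrt W-\|P_Iz\|-C\delta.$$
Since $\|P_Iz\|$ is bounded by (3), Lemma 3(b) yields
$$\operatorname{cost}(I)\ge\vartheta|I|+(\sqrt W-\sqrt q)_+^2-C\delta\ge\rho_k^*-C\delta.$$
This proves the Claim in this case.

**Step 4: a cleaning error is costly.** Now suppose that all signals within distance $\ell$ of $j$ are retained. Then $j\in U$, since otherwise $\hat\beta_j=\beta_j=0$. Let $I$ be its component. By Step 2, $|I|<\ell$ and $I\subset B^\circ$. Any signal adjacent to $I$ in $\mathcal G$ is retained and so belongs to $I$. Thus $I$ is isolated.

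Put
$$\Delta=\hat\beta_I-\beta_I,\qquad w_0=\|P_Iz\|+\tfrac\delta2\|\Delta\|,\qquad w_1=\|P_Iz-X_I\Delta\|.$$
The triangle inequality and (1) give
$$\|\Delta\|_\Omega\le w_0+w_1.\tag{6}$$
Since $\beta_I$ is feasible in the cleaning step,
$$\|P_Iz-X_I\Delta+P_If_I\|^2+\vartheta\|\hat\beta_I\|_0\le\|P_Iz+P_If_I\|^2+\vartheta\|\beta_I\|_0.$$
Expanding the squares and using (5), we obtain
$$w_1^2+\vartheta\|\hat\beta_I\|_0\le\operatorname{cost}(I)+2f_I'X_I\Delta\le\operatorname{cost}(I)+C\delta\|\Delta\|.\tag{7}$$

We next show that $\|\Delta\|\le CK$. If $K=M$, this follows from $\|\Delta\|\le2M\sqrt{r\ell}$. Otherwise $\|\Delta\|_\Omega\ge\|\Delta\|/K=:t$. Since $\delta\le1/K$, inequalities (6) and (7) give $t\le C+t/2+\sqrt{C+Ct}$, so $t\le C$.

Finally, apply Lemma 3(a) to $\beta_I$ and $\hat\beta_I$, whose signs differ at $j$. By (3), (6), (7) and $K\delta\le1$,
$$\rho_j^*\le\max\{\vartheta\|\beta_I\|_0+w_0^2,\ \vartheta\|\hat\beta_I\|_0+w_1^2\}\le\operatorname{cost}(I)+CK\delta.$$
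This proves the Claim and Theorem 1. ∎

## 5. Proof of Proposition 2

This section is not needed for Theorem 1. We construct $g+1$ nearly dependent columns which, with large coefficients, can partly fit a signal outside their component.

**Construction.** Take $\vartheta=2/5$, $r=10$, $m_0=2$, and any permitted $\gamma,\kappa,g$. The condition on $g$ is $g\ge14$. Put
$$c_0=1/g,\qquad A=g+2,\qquad a=g^2,\qquad q_0=c_0r/4.$$
Use any thresholds satisfying (H3). For example, $q\equiv q_0$ satisfies both (H3) and the rule in [1], since $W\ge c_0r$ and $s\le W/4$ in the notation of Section 1.

Let $m=g+1$. Take unit vectors $u_1,\dots,u_m$ with pairwise inner products $-1/g$, so that their sum is zero. Take unit vectors $u_0,v_0$ orthogonal to all of them, with $u_0'v_0=1/2$. Define
$$v_i=\sqrt{1-\delta^2}\,u_i+\delta u_0\qquad(1\le i\le m).$$
Let $\Omega$ be block diagonal, with $\lfloor p/(g+2)\rfloor$ copies of the Gram matrix of $v_0,\dots,v_m$, padded by an identity block. Within a block,
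$$\Omega_{0i}=\delta/2,\qquad\Omega_{ik}=-1/g+\delta^2m/g\qquad(1\le i\ne k\le m).$$

**The hypotheses hold.** All off-diagonal entries have magnitude at most $1/g$. Gershgorin's theorem gives $\lambda_k^*\ge1-(k-1)/g$. Each row has at most $g+2$ nonzero entries, so (H1) holds.

For (H2), take a minimizing pair without the upper bound, and let $h=\theta^0-\theta^1$. Comparison with a pair whose nonzero entries are $\pm\sqrt r$ gives
$$\|h\|^2/g\le\|h\|_\Omega^2\le4g^2r.$$
Wherever $\theta_i^0$ and $\theta_i^1$ have the same nonzero sign, shift both toward zero until one has magnitude $\sqrt r$. This preserves $h$, and all entries are now bounded by $\sqrt r+\|h\|_\infty$. Hence $a_g^*\le1+2g^{3/2}<a$.

For $h$ supported on one block, let $\bar h$ be the mean of $h_1,\dots,h_m$. Then
$$\begin{aligned}\|h\|_\Omega^2&=(1-\delta^2)\frac mg\sum_{i=1}^m(h_i-\bar h)^2+\|h_0v_0+\delta m\bar h\,u_0\|^2\\&\ge\frac12\Big(\sum_{i=1}^m(h_i-\bar h)^2+h_0^2+\delta^2m^2\bar h^2\Big)\ge\delta^2\|h\|^2.\end{aligned}$$
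Thus $\lambda_{\min}(\Omega)\ge1/\log^2p$.

**The predicted rate tends to zero.** In the definition of $\rho_j^*$, if either support has at least three elements, then $\psi\ge3\vartheta=6/5$. Otherwise $d^2\ge r\lambda_4^*>5$. The inequality $(d-t/d)_+^2\ge d^2-2t$ for $t\ge0$ then gives $\psi\ge d^2/4>6/5$. Therefore $\rho_j^*\ge6/5$ for every $j$, and $R_p\le2p^{-1/5}$.

**The risk diverges.** Set every $\mu_i=\alpha:=a\sqrt r$. Fix a block and condition on its signals being exactly $0$ and $1$. This event has probability $(1-o(1))p^{-4/5}$. By Lemma 4(b), $\mathcal T$ has conditional probability $1-o(1)$.

Let $P$ be the projection onto the span of the block's columns. Given $b$, the vector $Y-\alpha(x_0+x_1)$ is independent of those columns. It is a centered isotropic Gaussian with coordinate variance at most $\delta/2+A\alpha^2|S|/n=o_P(1)$. Hence
$$PY=\alpha(x_0+x_1)+o_P(1).$$

Work on $\mathcal T$. The set $I=\{1,\dots,m\}$ is a component of $\mathcal G$, because it is a clique and $|G_{ik}|\le\delta/2+\delta^3<\delta$ for $i\in I$, $k\notin I$. Each $i\in I$ satisfies
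$$\|P_{\{i\}}Y\|\ge\alpha/g-o_P(1)=g\sqrt r-o_P(1),$$
whereas (H3) forces $q(\{i\},\emptyset)\le r$. So, with probability $1-o(1)$, all of $I$ is retained and is cleaned as one component.

Up to a term independent of $\xi$, the cleaning objective is
$$Q(\xi)=\|PY-X_I\xi\|^2+\vartheta\|\xi\|_0.$$
If $\xi$ has support $J\subsetneq I$, then $|J|\le g$, so $\|P_Jx_0\|=O(\delta)$. The vector $(\mathrm{Id}-P_J)x_0=x_0+o(1)$ is orthogonal to $X_I\xi$. Taking its inner product with $PY-X_I\xi$ shows that, uniformly over such $\xi$,
$$Q(\xi)\ge\alpha^2-o_P(1).$$

On the other hand, the vector $\xi_i=\alpha\mathbf 1\{i=1\}+\alpha/(2m\delta)$ is admissible, and
$$\Big\|\alpha(v_0+v_1)-\sum_{i=1}^m\xi_iv_i\Big\|^2=\alpha^2\|v_0-u_0/2\|^2=\tfrac34\alpha^2.$$
The coefficients are $O(1/\delta)$, so replacing each $v_i$ by $x_i$ changes this squared norm by $O(\delta^3/\delta^2)=o(1)$. For this vector,
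$$Q(\xi)=\tfrac34\alpha^2+\vartheta m+o_P(1).$$

Since $\vartheta m<\alpha^2/4$, with probability $1-o(1)$ every minimizer has full support $I$. This produces $g$ false positives. Summing over the blocks gives
$$H\ge(1-o(1))\,\frac{g}{g+2}\,p^{1/5}\ge\tfrac12p^{1/5}.\qquad∎$$

## References

[1] J. Jin, C.-H. Zhang and Q. Zhang. Optimality of Graphlet Screening in high dimensional variable selection. *J. Mach. Learn. Res.* 15 (2014), 2723–2772. arXiv:1204.6452.

[2] P. Ji and J. Jin. UPS delivers optimal phase diagram in high-dimensional variable selection. *Ann. Statist.* 40 (2012), 73–103.

[3] Z. T. Ke, J. Jin and J. Fan. Covariate assisted screening and estimation. *Ann. Statist.* 42 (2014), 2202–2242.

[4] J. Jin and Z. T. Ke. Rare and weak effects in large-scale inference: methods and phase diagrams. arXiv:1410.4578.

[5] Z. T. Ke and L. Wang. A comparison of Hamming errors of representative variable selection methods. *ICLR* 2022. arXiv:2203.15075.

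[6] S. Demko, W. F. Moss and P. W. Smith. Decay rates for inverses of band matrices. *Math. Comp.* 43 (1984), 491–499.

[7] M. J. Wainwright. *High-Dimensional Statistics: A Non-Asymptotic Viewpoint.* Cambridge University Press, 2019.
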